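\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bd}{\bm{d}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bw}{\bm{w}}
\newcommand{\one}{\bm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Fcal}{\mathcal{F}}

\title{First Order Logic and Bounded Depth Circuits\\ on Random Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when first order logic can tell a random $d$-regular graph from the binomial random graph of the same density. For $1\le d\le (n-1)/2$, every sentence has asymptotically the same probability in the two models if and only if $(d-\log n)/\log\log n\to\infty$. This includes the degrees at which the probabilities have no limit. We also show that, for every $d\to\infty$, the zero-one law and the convergence law for random regular graphs are equivalent to those for an explicit binomial model. The main step is a coupling under which a circuit of depth $k$ and size $s$ takes different values on the two graphs with probability $O_k((\log s)^{k-1}\sqrt{\log n/d})$, provided that $d\ge\log^5 n$. The resulting lower bound on the size of a distinguishing circuit has the optimal exponent. The coupling extends to sparse irregular degree sequences.
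\end{abstract}

\section{Introduction}\label{sec:intro}

The binomial random graph $G(n,p)$ and the uniform random $d$-regular graph $G_{n,d}$ behave alike in many respects when $p=d/(n-1)$ and $d$ is large. For monotone properties this is explained by the sandwich conjecture of Kim and Vu~\cite{KV}, which was proved by Gao, Isaev and McKay~\cite{GIM} for $d\gg\log^4n$ and by Behague, Il'kovi\v{c} and Montgomery~\cite{BIM} in full. It cannot be true for all properties, since one of the two graphs is regular and the other is not. One may then ask for a large class of non-monotone properties on which the two models agree.

A natural candidate is the class of \emph{first order} ({\sc FO}) properties. These are expressed by sentences built from adjacency, equality, Boolean connectives and quantifiers over vertices. A sequence of random graphs obeys the \emph{convergence law} if the probability of each sentence has a limit, and the \emph{zero-one law} if all these limits are $0$ or $1$. The zero-one law for $G(n,1/2)$ is due to Glebskii et al.~\cite{GKLT} and Fagin~\cite{Fag}. For $p=n^{-\alpha}$ with $0<\alpha<1$, Shelah and Spencer~\cite{SS} proved that the zero-one law holds if $\alpha$ is irrational, and that even the convergence law fails if $\alpha$ is rational. \L uczak and Spencer~\cite{LS} then gave a nearly complete description of the functions $p(n)$ for which the zero-one law holds.

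Less is known about regular graphs. For constant $d$ the convergence law holds, by work of Lynch~\cite{Lyn} as amended by Larrauri and Perarnau~\cite{LP}. Haber and Krivelevich~\cite{HK} proved the zero-one law when $d$ is linear in $n$ and when $d=n^{\alpha}$ with $\alpha$ irrational, and they showed that the convergence law fails for $d=n^\alpha$ with $\alpha$ rational. Their results parallel the binomial ones, and they leave two questions. What happens for the other functions $d(n)$? And do the two models give the same probability to each sentence, even when this probability does not converge? As far as we know, both have remained open.

Throughout, $n$ tends to infinity along integers for which $nd$ is even. By passing to complements we may assume that $d\le(n-1)/2$. We write $G\models\varphi$ when $G$ satisfies the sentence $\varphi$.

\begin{theorem}\label{thm:fo}
Let $1\le d=d(n)\le (n-1)/2$, and consider the statement
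\begin{equation}\label{eq:equiv}
\Pr(G_{n,d}\models\varphi)-\Pr(G(n,p)\models\varphi)\to0\quad\text{for every {\sc FO} sentence }\varphi .
\end{equation}
\begin{enumerate}
\item[(1)] For $p=d/(n-1)$, it holds if and only if $(d-\log n)/\log\log n\to\infty$.
\item[(2)] For $p=p^*:=\max\{d,\log^2n\}/(n-1)$, it holds whenever $d\to\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:laws}
Let $0\le d=d(n)\le(n-1)/2$.
\begin{enumerate}
\item[(1)] If $d\to\infty$, then $G_{n,d}$ obeys the zero-one law (resp., the convergence law) if and only if $G(n,p^*)$ does. In particular, the zero-one law holds if $d\to\infty$ and $d=n^{\alpha+o(1)}$, where $\alpha$ is $0$, $1$ or irrational.
\item[(2)] If $d\not\to\infty$, then the convergence law holds if and only if $d$ is eventually constant, and the zero-one law holds if and only if this constant is $0$ or $1$.
\end{enumerate}
\end{corollary}

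We derive these results from a theorem on Boolean circuits, which also covers irregular degrees. A \emph{$(k,s)$-circuit} has depth at most $k$ and at most $s$ gates, where $s\ge3$. Its gates are {\sc and} and {\sc or} gates of unbounded fan-in, and its inputs are the edge indicators of a graph on $[n]$, their negations, and constants.

Let $\bd=(d_1,\dots,d_n)$ be the degree sequence of a simple graph, with minimum $\delta$, maximum $\Delta$ and sum $M$. Let $G(\bd)$ be a uniform random simple graph with these degrees. Given $\bp=(p_e)$, let $G(\bp)$ contain each pair $e$ independently with probability $p_e$.

\begin{assumption}\label{ass}
We have $\delta\ge\log^5n$, and one of the following holds.
\begin{enumerate}
\item[(R)] All degrees are equal to $d\le(n-1)/2$. In this case we set $p_e=p=d/(n-1)$ and $\kappa=0$.
\item[(S)] $\Delta^2\le M/\log n$. In this case we set $p_{uv}=d_ud_v/M$ and $\kappa=\Delta^2/M$.
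\end{enumerate}
In both cases we define $\theta:=\sqrt{\log n/\delta}+\kappa$.
\end{assumption}

We can now state our main theorem.

\begin{theorem}\label{thm:main}
Let $\bd$ satisfy Assumption~\ref{ass}, with $n$ large enough. There are constants $C_k$, depending only on $k$, with the following properties.
\begin{enumerate}
\item[(1)] There is a coupling of $G\sim G(\bd)$ and $X\sim G(\bp)$ such that every $(k,s)$-circuit $f$ satisfies
\[
\Pr\big(f(G)\ne f(X)\big)\le C_k\,\theta\,(\log s)^{k-1}.
\]
\item[(2)] In case \textup{(R)}, for each fixed $k\ge2$ there is a $(k,s)$-circuit $f$ with $\log s\le C_k d^{1/(2k-2)}$ and $\Pr(f(X)=1)-\Pr(f(G)=1)\ge1/4$.
\end{enumerate}
\end{theorem}

Some comments on these statements follow.

\begin{remark}[Sharpness]
In case (R), let $s_k$ be the least size of a circuit of depth $k\ge2$ that distinguishes the two models with advantage $1/4$. Theorem~\ref{thm:main} gives
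\[
\Omega_k\big((d/\log n)^{1/(2k-2)}\big)\le\log s_k\le O_k\big(d^{1/(2k-2)}\big).
\]
Thus, in this case, the models are indistinguishable by circuits of bounded depth and polynomial size exactly when $d$ grows faster than every power of $\log n$.
\end{remark}

\begin{remark}[Rational exponents]
Near a rational exponent, sentences can interpret arithmetic on small subsets of the graph~\cite{SS,Spe}, and their probabilities may oscillate. Theorem~\ref{thm:fo} says that they oscillate in the same way in both models. In this range Corollary~\ref{cor:laws} is an exact reduction: the results of~\cite{LS} pass to regular graphs, and we prove nothing new about $G(n,p)$ itself.
\end{remark}

\begin{remark}[Other properties]
If $\delta$ grows faster than every power of $\log n$, and $\kappa$ decays faster than every power of $1/\log n$, then Theorem~\ref{thm:main} applies to all {\sc FO} sentences. They may even use arbitrary fixed relations on $[n]$, such as order and arithmetic.

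The theorem also applies to parameters of logarithmic size. For example, Chatterjee and Diaconis~\cite{CD} proved that the order of a largest common induced subgraph of two independent copies of $G(n,1/2)$ is concentrated on two values, asymptotic to $4\log_2n$. Once one graph is fixed, the existence of a common induced subgraph on $\ell$ vertices is decided by a $(2,n^{2\ell}+1)$-circuit. Replacing the graphs one at a time, we obtain concentration on the same two values for two independent copies of $G_{n,(n-1)/2}$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are natural and $n$ is assumed to be large. Implicit constants are absolute unless a subscript says otherwise, except in Section~\ref{sec:laws}, where they may depend on the sentence. We identify a graph on $[n]$ with its edge set and with its adjacency matrix. We write $\overline G$ for the complement of $G$ and $N[u]$ for the closed neighbourhood of $u$ in $G$. The all-ones matrix is $J$, the all-ones vector is $\one$, and $\one_u$ is the indicator vector of $u$. Norms are Euclidean norms and operator norms. For sets $L\subseteq U$, let $[L,U]:=\{S:L\subseteq S\subseteq U\}$.

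Until the end of Section~\ref{sec:second} we work under Assumption~\ref{ass}. Define
\[
\gamma:=\frac{\log^2n}{\delta},\qquad
\eps_\tau:=6\sqrt{\frac{\log n}{\tau\delta}}\quad(\gamma\le\tau\le1),\qquad
\lambda:=5\sqrt{n\log n}.
\]
Note that $p_e\le1/2$, that $\gamma\ge 1/n$, and that
\begin{equation}\label{eq:params}
n^{-1/2}\le\eps_\tau\le 6/\sqrt{\log n},\qquad n^{-1/2}\le\theta=o(1),\qquad\gamma\log n\le\theta .
\end{equation}
We put $c:=1-p$ in case (R) and $c:=1$ in case (S).

\subsection{Bounded Depth Circuits}

We use the following consequence of H\aa stad's switching lemma~\cite{Has}. It is the case $t=1$ of the known bound on the probability that a restricted circuit has decision tree depth at least $t$; see Rossman~\cite{Ros} and Harsha, Molli and Shankar~\cite{HMS}.

\begin{theorem}\label{thm:hastad}
Let $f$ be a $(k,s)$-circuit. Independently for each variable, leave it free with probability $\eta$, and otherwise fix it to a uniform random bit. The restricted function is non-constant with probability $O_k(\eta(\log s)^{k-1})$.
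\end{theorem}

We need a version for biased inputs. It is proved in Appendix~\ref{app}, as are the other two lemmas of this section.

\begin{lemma}\label{lem:restrict}
Let $L\subseteq U$ be random graphs on $[n]$ such that the pairs $e$ are placed in $L$, in $U\setminus L$ or outside $U$ independently of each other. Suppose that $0<\eta\le1$ and that
\[
\Pr(e\in U\setminus L)\le\eta\min\{\Pr(e\in L),\Pr(e\notin U)\}\quad\text{for all }e.
\]
Then a $(k,s)$-circuit is non-constant on $[L,U]$ with probability $O_k(\eta(\log s)^{k-1})$.
\end{lemma}

In the opposite direction we use the solution of the \emph{coin problem}.

\begin{theorem}[O'Donnell and Wimmer~\cite{OW}; Amano~\cite{Ama}; see also~\cite{LSSTV}]\label{thm:coin}
Fix $k\ge2$. For small $\xi>0$ there is a formula without negations, of depth $k$ and size $\exp(O_k(\xi^{-1/(k-1)}))$, with the following property. On independent bits of mean $(1-\xi)/2$ it accepts with probability at most $0.1$, and on independent bits of mean at least $(1+\xi)/2$ it accepts with probability at least $0.9$.
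\end{theorem}

These formulas consist of alternating layers. Passing to the dual formula if necessary, we may assume that the inputs feed only {\sc or} gates.

\subsection{Spread Random Sets}

Let $\Omega$ be a finite set with $|\Omega|\ge2$, and let $\Ucal$ be an increasing family of subsets of $\Omega$. The family is \emph{$\pi$-small} if there is a family $\mathcal C$ such that every member of $\Ucal$ contains a member of $\mathcal C$, and $\sum_{S\in\mathcal C}\pi^{|S|}\le1/2$.

\begin{theorem}[Park and Pham~\cite{PP}]\label{thm:pp}
There is an absolute constant $K$ with the following property. Suppose that $\Ucal$ is not $\pi$-small and that its minimal members have size at most $\ell$, where $\ell\ge2$. Then a set containing each element independently with probability $\min\{1,K\pi\log\ell\}$ belongs to $\Ucal$ with probability at least $1/2$.
\end{theorem}

Given $\bw\in(0,1]^\Omega$, a random set $Y\subseteq\Omega$ is \emph{$\bw$-spread} if $\Pr(S\subseteq Y)\le\prod_{e\in S}w_e$ for all $S\subseteq\Omega$. The next lemma is a weighted form of the link between spread sets and thresholds established in~\cite{FKNP}.

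\begin{lemma}\label{lem:spread}
Let $Y$ be $\bw$-spread, and let $W$ contain each $e\in\Omega$ independently with probability $\min\{1,2Kw_e\log|\Omega|\}$. Then $\Pr(Y\in\Ucal)\le4\,\Pr(W\in\Ucal)$ for every increasing family $\Ucal$.
\end{lemma}

\subsection{Estimates for Regular Graphs}

In case (R), a $d$-regular graph $G$ is \emph{mixing} if $\|\overline G-cJ\|\le\lambda$. In case (S) we call every graph mixing. The following crude bounds will be enough.

\begin{lemma}\label{lem:regular}
In case \textup{(R)}, the graph $G(n,p)$ is $d$-regular with probability at least $n^{-2n}$, and $G_{n,d}$ is mixing with probability at least $1-n^{-n}$.
\end{lemma}

\section{Outline of the proof of Theorem~\ref{thm:main}}

Suppose that we could place $G$ between two binomial graphs $L\subseteq U$ of nearly the same density, coupled independently pair by pair. By Lemma~\ref{lem:restrict}, a circuit would usually be constant on all of $[L,U]$, and part (1) would follow. The sandwich theorem does not give this, because it prescribes the laws of the two outer graphs but not their joint law. A coupling of this kind for regular graphs is conjectured in~\cite[Conjecture 1.3]{BIM}. We show that a weaker coupling suffices.

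We reveal the edges of $G$ in random order and stop when a proportion $\gamma$ of them remains. In Section~\ref{sec:edges} we show that, until then, each pair arrives at almost the same rate as in $G(\bp)$. This places the revealed graph $H$ between two graphs $X^-\subseteq X^+$ with the required joint law.

About the remainder $G\setminus H$ we prove only that it is spread, conditionally on everything revealed so far. This is done in Section~\ref{sec:remainder}. Although a circuit need not be monotone, the sets $S$ for which it is non-constant on $[X^-,X^+\cup S]$ form an increasing family. So Lemma~\ref{lem:spread} lets us replace the remainder by an independent sparse graph, and Lemma~\ref{lem:restrict} finishes the argument in Section~\ref{sec:first}.

Part (2) is a reduction to the coin problem, given in Section~\ref{sec:second}. The consequences for {\sc FO} logic are drawn in Section~\ref{sec:laws}.

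\section{Edge Distribution}\label{sec:edges}

Let $G\sim G(\bd)$. Give its edges independent uniform arrival times in $[0,1]$, and let $G_t$ consist of the edges that have arrived by time $t$. A \emph{completion} of a graph $H$ is a graph with degree sequence $\bd$ that contains $H$. All completions have the same number of edges. Hence, given the process up to time $t$, the graph $G$ is a uniform completion of $G_t$.

For a graph $H$ that has a completion, let $q_e(H)$ be the proportion of its completions that contain $e$. Its \emph{residual degrees} are $r_u:=d_u-\deg_H(u)$, and we write $R:=\sum_ur_u$.

\begin{definition}
Let $\gamma\le\tau\le1$. A graph $H$ that has a completion is \emph{$\tau$-good} if
\begin{enumerate}
\item[(1)] $|r_u-\tau d_u|\le\eps_\tau\tau d_u$ for every vertex $u$;
\item[(2)] the proportion of its completions that are not mixing is at most $n^{-10}$.
\end{enumerate}
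\end{definition}

\begin{lemma}\label{lem:good}
For $\gamma\le\tau\le1$, the graph $G_{1-\tau}$ is $\tau$-good with probability at least $1-n^{-10}$.
\end{lemma}

\begin{proof}
The variable $r_u$ is binomial with parameters $d_u$ and $\tau$. By Chernoff's inequality, (1) fails with probability at most $2n\exp(-\eps_\tau^2\tau\delta/3)=2n^{-11}$. The expectation of the proportion in (2) is the probability that $G$ is not mixing. By Lemma~\ref{lem:regular} and Markov's inequality, (2) fails with probability at most $n^{10-n}$.
\end{proof}

Fix $H$ and two distinct vertices $u,v$. Given a completion $G$, let $F:=G\setminus H$. An \emph{alternating path} is a sequence $u,x_1,x_2,x_3,x_4,v$ of six distinct vertices whose five consecutive pairs are alternately edges of $F$ and edges of $\overline G$. Let $a(G)$ count the alternating paths that begin with an edge of $F$, and let $b(G)$ count those that begin with an edge of $\overline G$. A path is determined by its edges in $F$ and their orientations, so
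\begin{equation}\label{eq:trivial}
a(G)\le r_ur_vR\qquad\text{and}\qquad b(G)\le R^2 .
\end{equation}

\begin{lemma}\label{lem:paths}
Let $H$ be $\tau$-good and let $G$ be a completion of $H$. In case \textup{(R)}, suppose that $\|\overline G-cJ\|\le2\lambda$. Then
\[
a(G)=(1+O(\eps_\tau+\kappa))A\qquad\text{and}\qquad b(G)=(1+O(\eps_\tau+\kappa))B,
\]
where $A:=c^2\tau^3d_ud_vM$ and $B:=c^3\tau^2M^2$.
\end{lemma}

\begin{proof}
Write $\eps=\eps_\tau$. We have $R=(1+O(\eps))\tau M$ and $1/r_x=O(\eps)$ for every vertex $x$.

\emph{Case} (S). The upper bounds are given by \eqref{eq:trivial}. Since $F$ has maximum degree at most $2\tau\Delta$, a union of three closed neighbourhoods meets $O(\tau\Delta^2)=O(\kappa R)$ edges of $F$. To bound $a(G)$ from below, choose $F$-neighbours $x_1\ne v$ of $u$ and $x_4\notin\{u,x_1\}$ of $v$. Then choose an oriented edge $x_2x_3$ of $F$ that avoids $N[x_1]\cup N[x_4]$. This gives at least $(r_u-1)(r_v-2)(1-O(\kappa))R$ paths. For $b(G)$, choose an oriented edge $x_1x_2$ of $F$ that avoids $N[u]\cup N[v]$, and then an oriented edge $x_3x_4$ of $F$ that avoids $N[u]\cup N[v]\cup N[x_2]$. This gives at least $(1-O(\kappa))R^2$ paths.

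\emph{Case} (R). Let $\rho=\tau d$ and $E=\overline G-cJ$. Then $A=c^2\rho^3n$, $B=c^3\rho^2n^2$ and $\|F\|\le2\rho$. We first count alternating walks, in which vertices may repeat.

The number of walks that begin with an edge of $F$ is $y^TFz$, where $y=\overline GF\one_u$ and $z=\overline GF\one_v$. We have $y=cr_u\one+y'$ and $z=cr_v\one+z'$, where the vectors $y'=EF\one_u$ and $z'=EF\one_v$ have norm $O(\lambda\sqrt\rho)$. Therefore
\[
y^TFz=c^2r_ur_vR+O\big(\rho^{5/2}\lambda\sqrt n+\rho^2\lambda^2\big)=(1+O(\eps))A,
\]
because $\lambda/\sqrt{\rho n}=O(\eps)$. Among these walks, $O(\rho R)$ have a coincidence among $u,x_1,x_4,v$, and $O(\rho^3)$ have $x_2$ or $x_3$ equal to one of those four vertices. Both quantities are $O(\eps A)$.

The number of walks that begin with an edge of $\overline G$ is $y^T\overline Gz$, where now $y=F\overline G\one_u$ and $z=F\overline G\one_v$. The entries of each of these vectors lie in $[0,2\rho]$ and have sum $(1+O(\eps))\rho(n-1-d)=(1+O(\eps))c\rho n$. Therefore
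\[
y^T\overline Gz=c(\one^Ty)(\one^Tz)+O(\lambda\rho^2n)=(1+O(\eps))B .
\]
Such a walk repeats a vertex only if its two edges in $F$ meet each other or meet $\{u,v\}$. There are $O(\rho R)=O(\eps B)$ walks of this kind.
\end{proof}

\begin{lemma}\label{lem:edge}
There is an absolute constant $C$ such that the following holds. Let $0\le t\le1-\gamma$, let $H$ be $(1-t)$-good, and let $e\notin H$. Then
\[
(1-\eta(t))\,h_e(t)\le\frac{q_e(H)}{1-t}\le(1+\eta(t))\,h_e(t),
\]
where $h_e(t):=p_e/(1-tp_e)$ and $\eta(t):=C(\eps_{1-t}+\kappa)$.
\end{lemma}

\begin{proof}
Write $e=uv$, $\tau=1-t$, $q=q_e(H)$ and $\eps'=\eps_\tau+\kappa$. Take a completion $G$ containing $uv$ and a path counted by $b(G)$, and perform the switching
\begin{equation}\label{eq:switch}
G':=\big(G\setminus\{uv,\,x_1x_2,\,x_3x_4\}\big)\cup\{ux_1,\,x_2x_3,\,x_4v\}.
\end{equation}
Then $G'$ is a completion of $H$ that avoids $uv$, and the same path is counted by $a(G')$. The operation can be reversed for every such $G'$ and every path counted by $a(G')$. Hence
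\[
\sum_{G\ni uv}b(G)=\sum_{G\not\ni uv}a(G),
\]
where both sums run over completions of $H$.

Divide by the number of completions and apply Lemma~\ref{lem:paths} to the mixing ones. Since $a(G)$, $b(G)$, $A$ and $B$ are all at most $n^4$, we obtain
\[
(1+O(\eps'))\,qB=(1+O(\eps'))(1-q)A+O(n^{-6}).
\]
As $A\ge1$, it follows from \eqref{eq:params} that $q=(1+O(\eps'))A/(A+B)$. Finally,
\[
\frac AB=\frac{\tau d_ud_v}{cM}=(1+O(\eps'))\frac{\tau p_e}{1-p_e},
\]
where in case (S) we used $p_e\le\kappa$. So $q=(1+O(\eps'))\tau p_e/(1-tp_e)$.
\end{proof}

\subsection{Previous results}

The methods of this section are known. Revealing the edges in random order is the basis of the lower sandwich in~\cite{DFRS,GIM,BIM}, and switchings go back to McKay~\cite{McK}. Spectral estimates are used to count switchings in~\cite{GIM}. The observation that one may discard the atypical completions is taken from~\cite{BIM}. In case (S), more general estimates for $q_e(H)$ are given by Gao and Ohapkin~\cite{GO}. We have included proofs because we need an error term $\eta(t)$ whose integral is $O(\theta)$, at all densities.

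\section{Distribution of the Remainder}\label{sec:remainder}

\begin{lemma}\label{lem:remainder}
There is an absolute constant $C'$ such that, with probability at least $1-2n^{-10}$, the graph $H=G_{1-\gamma}$ has the following property: if $G$ is a uniform completion of $H$, then $G\setminus H$ is $C'\gamma\bp$-spread.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:good} we may assume that $H$ is $\gamma$-good. Then $R\ge\gamma M/2$ and
\begin{equation}\label{eq:rr}
r_ur_v/R=(1+o(1))\gamma p_{uv}
\end{equation}
uniformly in $u,v$. Write $\Pr_H$ for the law of a uniform completion. We must bound $\Pr_H(S\subseteq G)$ for sets $S$ disjoint from $H$. We may assume that $H\cup S$ has a completion, so that $|S|\le R/2$.

\emph{Case} (R). Some completion of $H$ is mixing, and the adjacency matrices of any two completions differ in norm by at most $4\gamma d\le\lambda$. So Lemma~\ref{lem:paths} applies to every completion $G$. As $c\ge1/2$, it gives $b(G)\ge R^2/10$.

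Suppose first that $|S|\le R/200$. Let $S'\subset S$ and $uv\in S\setminus S'$, and let $G$ be a completion of $H\cup S'$ that contains $uv$. At most $4|S'|R\le R^2/50$ of the paths counted by $b(G)$ use an edge of $S'$. So at least $R^2/20$ of the switchings \eqref{eq:switch} lead to a completion of $H\cup S'$. By \eqref{eq:trivial}, each completion is obtained at most $r_ur_vR$ times. Hence
\[
\Pr_H(uv\in G\mid S'\subseteq G)\le20\,r_ur_v/R\le25\gamma p ,
\]
and $\Pr_H(S\subseteq G)\le(25\gamma p)^{|S|}$.

For larger sets we compare with $X\sim G(n,p)$. Let $X'$ be obtained by keeping each edge of $X$ with probability $1-\gamma$. Outside an event of probability at most $n^{-n}$, the value $H$ of $G_{1-\gamma}$ satisfies
\[
\Pr(G_{1-\gamma}=H)\ge n^{-n}\,\Pr(X'=H),
\]
as one sees by summing over the graphs $H$ that violate this inequality. The pair $(G,G_{1-\gamma})$ is distributed as $(X,X')$ conditioned on $X$ being $d$-regular. So, by Lemma~\ref{lem:regular},
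\[
\Pr_H(S\subseteq G)\le n^{3n}\,\Pr(S\subseteq X\mid X'=H)\le n^{3n}(2\gamma p)^{|S|}.
\]
If $|S|>R/200\ge n\log^2n/400$, then $n^{3n}\le2^{|S|}$, and the required bound follows.

\emph{Case} (S). Let $m=R/2$ and $m_1=\lfloor(1-16/\log n)m\rfloor$. Suppose first that $|S|\le m_1$, and let $S'$, $uv$ and $G$ be as above. Choose an oriented edge $xy$ of $G\setminus(H\cup S')$ with $x\notin N[u]$ and $y\notin N[v]$, and replace $uv,xy$ by $ux,vy$. The result is a completion of $H\cup S'$, and each completion is obtained at most $r_ur_v$ times. The number of choices for $xy$ is at least
\[
R-2|S'|-4\gamma\Delta(\Delta+1)\ge2m-2|S'|-\frac{32m}{\log n}\ge2(m_1-|S'|).
\]
So $\Pr_H(uv\in G\mid S'\subseteq G)\le r_ur_v/(2(m_1-|S'|))$. Using \eqref{eq:rr} and the inequality $m_1(m_1-1)\cdots(m_1-j+1)\ge(m_1/3)^j$, we get
\[
\Pr_H(S\subseteq G)\le\prod_{uv\in S}\frac{3r_ur_v}{2m_1}\le\prod_{e\in S}4\gamma p_e .
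\]
If $m_1<|S|\le m$, apply this bound to a subset of size $m_1$. We omit at most $20|S|/\log n$ factors, each of them at least $n^{-3}$. Restoring them costs a factor of at most $\exp(60|S|)$, which is absorbed in $C'$.
\end{proof}

We now combine Lemmas~\ref{lem:edge} and~\ref{lem:remainder}.

\begin{theorem}\label{thm:coupling}
There are random graphs $X^-\subseteq X\subseteq X^+$ and $H\subseteq G$, with $X\sim G(\bp)$ and $G\sim G(\bd)$, and a $\sigma$-field $\Fcal$ that determines $X^-$, $X$, $X^+$ and $H$, such that the following hold.
\begin{enumerate}
\item[(1)] The pairs $e$ are placed in $X^-$, in $X^+\setminus X^-$ or outside $X^+$ independently of each other, and $\Pr(e\in X^+\setminus X^-)=O(\theta p_e)$.
\item[(2)] On an event $\mathcal E\in\Fcal$ of probability at least $1-n^{-2}$, we have $X^-\subseteq H\subseteq X^+$, and the conditional law of $G\setminus H$ given $\Fcal$ is $C'\gamma\bp$-spread.
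\end{enumerate}
\end{theorem}

\begin{proof}
Given its history up to time $t$, the process $(G_t)$ adds a missing pair $e$ at rate $q_e(G_t)/(1-t)$. For $t\le1-\gamma$ this rate is at most $1/\gamma$. So we can generate the process as follows. Give each pair $e$ an independent Poisson process $\Pi_e$ of unit intensity on $[0,1-\gamma]\times[0,1/\gamma]$. Start from the empty graph. At a point $(t,y)$ of $\Pi_e$ with $e\notin G_{t-}$, add $e$ if $y\le q_e(G_{t-})/(1-t)$. Set $H=G_{1-\gamma}$.

For $i\in\{-1,0,1\}$, let $X^{(i)}$ consist of the pairs $e$ such that $\Pi_e$ has a point $(t,y)$ with
\[
y\le(1+i\eta(t))\,h_e(t).
\]
These three regions lie in the rectangle, since $h_e\le2p_e\le1$ and $\eta(t)=o(1)$ uniformly. The middle one has area $-\log(1-(1-\gamma)p_e)$, so $\Pr(e\in X^{(0)})=(1-\gamma)p_e$. The area between the outer two curves is at most
\[
4p_e\int_0^{1-\gamma}\eta(t)\,dt=O(\theta p_e).
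\]
Let $Z$ be an independent graph that contains each pair $e$ independently with probability $\gamma p_e/(1-(1-\gamma)p_e)\le2\gamma p_e$. Define
\[
X^-:=X^{(-1)},\qquad X:=X^{(0)}\cup Z,\qquad X^+:=X^{(1)}\cup Z .
\]
Then $X\sim G(\bp)$ and (1) holds. Let $\Fcal$ be generated by $Z$ and the processes $\Pi_e$. Conditionally on $\Fcal$, let $G$ be a uniform completion of $H$, so that $G\sim G(\bd)$.

Call a point $(t,y)$ of one of the processes \emph{bad} if $G_{t-}$ is not $(1-t)$-good. The graph $G_{t-}$ depends only on earlier points. By Lemma~\ref{lem:good}, the expected number of bad points is therefore at most $\binom n2\gamma^{-1}n^{-10}\le n^{-7}$. Suppose that there are none. Then Lemma~\ref{lem:edge} shows that a point below the lower curve adds its pair, unless the pair is already present, and that a point above the upper curve adds nothing. So $X^-\subseteq H\subseteq X^+$. Together with Lemma~\ref{lem:remainder}, this proves (2).
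\end{proof}

\section{First part of Theorem~\ref{thm:main}: Small circuits agree}\label{sec:first}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Take the coupling of Theorem~\ref{thm:coupling} and a $(k,s)$-circuit $f$. The family
\[
\Ucal:=\Big\{S\subseteq\tbinom{[n]}2: f\text{ is not constant on }[X^-,X^+\cup S]\Big\}
\]
is increasing and is determined by $\Fcal$. On the event $\mathcal E$, both $X$ and $G$ belong to $[X^-,X^+\cup(G\setminus H)]$. So, on this event, $f(G)\ne f(X)$ implies $G\setminus H\in\Ucal$.

Let $W$ be independent of $\Fcal$ and contain each pair $e$ independently with probability $2KC'\gamma p_e\log\binom n2$. By \eqref{eq:params}, this probability is $O(\theta p_e)$. Applying Lemma~\ref{lem:spread} conditionally on $\Fcal$, we find that on $\mathcal E$,
\[
\Pr(G\setminus H\in\Ucal\mid\Fcal)\le4\,\Pr(W\in\Ucal\mid\Fcal).
\]
Taking expectations,
\begin{equation}\label{eq:final}
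\Pr\big(f(G)\ne f(X)\big)\le n^{-2}+4\,\Pr\big(f\text{ is not constant on }[X^-,X^+\cup W]\big).
\end{equation}
Put $L=X^-$ and $U=X^+\cup W$. The pairs are placed independently, and $\Pr(e\in U\setminus L)=O(\theta p_e)$. Since $L\subseteq X\subseteq U$ and $p_e\le1/2$, both $\Pr(e\in L)$ and $\Pr(e\notin U)$ are at least $p_e/2$. So Lemma~\ref{lem:restrict} applies with $\eta=O(\theta)$, and the right hand side of \eqref{eq:final} is $O_k(\theta(\log s)^{k-1})$.
\end{proof}

\section{Second part of Theorem~\ref{thm:main}: A distinguishing circuit}\label{sec:second}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The circuit tests whether the degree of vertex $1$ is noticeably larger than $d$. Let $j=\lfloor1/(2p)\rfloor$, so that $1/4\le jp\le1/2$. Let $\beta=1/(2(1-p)^j)\le1$ and $\xi=1/(200\sqrt d)$.

We define a random clause. With probability $\xi$ it is the constant $0$, and with probability $(1-\xi)(1-\beta)$ it is the constant $1$. Otherwise it is the {\sc or} of the indicators of $j$ independent uniform pairs containing vertex $1$. On a graph in which vertex $1$ has degree $D$, the clause is true with probability
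\[
g(D)=(1-\xi)\bigg(1-\frac12\Big(\frac{n-1-D}{n-1-d}\Big)^{j}\bigg).
\]
Thus $g(d)=(1-\xi)/2$. If $D\ge d+\sqrt d/10$, the $j$-th power above is at most $\exp(-1/(40\sqrt d))\le1-5\xi/2$, and so $g(D)\ge(1+\xi)/2$.

Substitute independent copies of the clause for the inputs of the formula in Theorem~\ref{thm:coin}. The clauses merge into the bottom {\sc or} gates, so we obtain a random circuit of depth $k$ with $\exp(O_k(d^{1/(2k-2)}))$ gates. It accepts any given $d$-regular graph with probability at most $0.1$.

In $G(n,p)$ the degree of vertex $1$ has mean $d$ and variance at least $d/2$. By the central limit theorem, it exceeds $d+\sqrt d/10$ with probability at least $0.4$. So the random circuit accepts $G(n,p)$ with probability at least $0.36$. Some choice of the clauses therefore has advantage at least $0.26$.
\end{proof}

\section{The First Order Laws}\label{sec:laws}

Degrees of at most polylogarithmic size need a separate argument. We use the theory $T$ that describes $G(n,p)$ above the connectivity threshold~\cite{SS,Spe}. Besides the axioms of graphs, it states for all $j\ge1$ and $\ell\ge3$ that
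\begin{enumerate}
\item[(I)] no set of $j$ vertices spans more than $j$ edges;
\item[(II)] there are at least $j$ cycles of length $\ell$;
\item[(III)] every vertex has degree at least $j$.
\end{enumerate}

\begin{lemma}\label{lem:sparse}
The theory $T$ is complete. Let $d\to\infty$ with $d=n^{o(1)}$. Then each consequence of $T$ holds in $G_{n,d}$ with probability tending to $1$. The same is true in $G(n,d/(n-1))$ if $(d-\log n)/\log\log n\to\infty$; here $d$ need not be an integer.
\end{lemma}

\begin{proof}
In a countable model of $T$, all degrees are infinite and each component has at most one cycle. So a component is determined up to isomorphism by the length of its cycle, or by being a tree. Each length occurs in infinitely many components. For every $r$ we can choose $r$ vertices in distinct components that have no cycle of length at most $r$. By compactness and the L\"owenheim--Skolem theorem, the model has a countable elementary extension with infinitely many tree components. All such extensions are isomorphic, so $T$ is complete.

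By compactness it remains to check each axiom. In both models, a given set of $i$ pairs is contained in the graph with probability $(1+o(1))(d/n)^i$, for fixed $i$. For $G_{n,d}$ this is a standard estimate, valid whenever $d\to\infty$ and $d=o(n)$; see~\cite{KSV,GO}. So the expected number of sets violating (I) is $O(d^{j+1}/n)=o(1)$.

The number of $\ell$-cycles has mean $\mu\sim d^\ell/(2\ell)\to\infty$. Ordered pairs of disjoint cycles contribute $(1+o(1))\mu^2$ to its second moment. Two distinct cycles that meet have more edges than vertices, so such pairs contribute $o(1)$. Now (II) follows from Chebyshev's inequality.

Axiom (III) is immediate in $G_{n,d}$. In the binomial model the expected number of vertices of degree less than $j$ is $O(nd^j\exp(-d))=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fo}]
Fix $\varphi$. Write it in prenex form and replace each quantifier by a layer of gates of fan-in $n$. This shows that, for some constant $k$, the sentence is decided on graphs with $n$ vertices by a $(k,n^k)$-circuit.

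We first prove (2) and the sufficiency in (1). Along those $n$ for which $d\ge\log^{2k+5}n$, we have $p=d/(n-1)$ in both statements. By Theorem~\ref{thm:main}, the two probabilities in \eqref{eq:equiv} differ by $O(\sqrt{\log n/d}\,\log^{k-1}n)=o(1)$. Along the remaining $n$, Lemma~\ref{lem:sparse} applies to both models. Both probabilities tend to $1$ if $T$ proves $\varphi$, and to $0$ otherwise.

For the necessity in (1), suppose that $d\le\log n+j\log\log n$ along a subsequence, for some fixed integer $j\ge0$. Passing to a further subsequence, we may assume that $d$ is constant or tends to infinity. In the first case $G(n,p)$ has an isolated vertex with probability tending to $1$. In the second it has a vertex of degree at most $j+1$ with probability tending to $1$, by the minimum degree threshold of Erd\H os and R\'enyi~\cite{ER}. In either case this is an {\sc FO} property that $G_{n,d}$ does not have.
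\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:laws}]
The equivalence in (1) follows from Theorem~\ref{thm:fo}(2), and the case $\alpha=0$ is Lemma~\ref{lem:sparse}. For $p\le1/2$, the zero-one law holds in $G(n,p)$ when $p=n^{-o(1)}$, and when $p=n^{\alpha-1+o(1)}$ with $\alpha\in(0,1)$ irrational~\cite{SS,LS}. This gives the other cases.

If $d\not\to\infty$, then $d$ takes some value $j$ infinitely often. The probability that every vertex has degree $j$ converges only if $d=j$ eventually. In that case the convergence law holds~\cite{Lyn,LP}. For $j\ge2$ the number of triangles has a Poisson limit with positive mean~\cite{Wor}, so the zero-one law fails. For $j\le1$ the graph is empty or a perfect matching, and each sentence has the same truth value on all large graphs of either kind.
\end{proof}

\appendix

\section{Proofs of the auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:restrict}]
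Let $b_e=\Pr(e\in U\setminus L)$. We generate $(L,U)$ in two rounds. In the first, each pair $e$ is independently declared active, placed in $L$, or placed outside $U$, with respective probabilities
\[
\frac{b_e}{\eta},\qquad\Pr(e\in L)-\frac{b_e(1-\eta)}{2\eta},\qquad\Pr(e\notin U)-\frac{b_e(1-\eta)}{2\eta}.
\]
These numbers are non-negative and have sum $1$. In the second round, each active pair is placed in $U\setminus L$ with probability $\eta$, and otherwise in $L$ or outside $U$ with equal probabilities. The result has the correct law. After the first round we are left with a $(k,s)$-circuit in the active variables, and the second round is the restriction of Theorem~\ref{thm:hastad}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Let $a=\Pr(Y\in\Ucal)$. We may assume that $a>0$ and $\emptyset\notin\Ucal$. We make the weights equal by cloning elements, as in~\cite{PR}, and we take independent copies to make the probability large.

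Let $j=\lceil1/a\rceil\le2/a$, let $\pi=\min_ew_e$, and let $n_e=\lceil w_e/\pi\rceil\le2w_e/\pi$. Let $\Omega'$ be the set of triples $(i,e,l)$ with $i\in[j]$, $e\in\Omega$ and $l\in[n_e]$. The \emph{$i$-th projection} of $S\subseteq\Omega'$ is the set of those $e$ such that $(i,e,l)\in S$ for some $l$. Let $\Ucal'$ consist of the sets that have a projection in $\Ucal$. This family is increasing, and its minimal members have size at most $|\Omega|$.

Take independent copies $Y_1,\dots,Y_j$ of $Y$. Form $Y'\subseteq\Omega'$ by including, for each $i$ and each $e\in Y_i$, one triple $(i,e,l)$ with $l$ chosen uniformly and independently. Since $w_e/n_e\le\pi$, we have $\Pr(S\subseteq Y')\le\pi^{|S|}$ for all $S\subseteq\Omega'$. Also,
\[
\Pr(Y'\in\Ucal')=1-(1-a)^j>1/2 .
\]
By the union bound, $\Ucal'$ is not $\pi$-small.

By Theorem~\ref{thm:pp}, a random subset of $\Omega'$ of density $\min\{1,K\pi\log|\Omega|\}$ belongs to $\Ucal'$ with probability at least $1/2$. Each of its projections contains the elements $e$ independently, with probabilities at most $\min\{1,2Kw_e\log|\Omega|\}$. As $\Ucal$ is increasing, it follows that $j\,\Pr(W\in\Ucal)\ge1/2$. Hence $\Pr(W\in\Ucal)\ge a/4$.
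\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Let $X\sim G(n,p)$. Its number of edges is binomial with integer mean $nd/2$. This mean is the most likely value, so it is attained with probability at least $n^{-2}$. There are at most $n^n$ degree sequences. For the first claim it therefore suffices to show that, among the sequences with sum $nd$, the constant one has the most realizations.

Take a sequence $(a_x)$ with $a_u\ge a_v+2$. Given a graph, let $Q$ be the set of vertices other than $u,v$ that are adjacent to exactly one of $u,v$. Put two graphs in the same class if they differ only in which of $u,v$ each vertex of $Q$ is joined to. A class that contains a realization of $(a_x)$ contains $\binom{|Q|}{i}$ of them, where $2i-|Q|=a_u-a_v\ge2$. It also contains $\binom{|Q|}{i-1}\ge\binom{|Q|}{i}$ realizations of the sequence in which $a_u,a_v$ are replaced by $a_u-1,a_v+1$. Finitely many such steps lead to the constant sequence. So $X$ is $d$-regular with probability at least $n^{-n-2}\ge n^{-2n}$.

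For the second claim, let $D=X-\E X$, viewed as a matrix. For a unit vector $x$, Hoeffding's inequality gives $\Pr(|x^TDx|>y)\le2\exp(-y^2)$. The unit sphere has a $1/4$-net with at most $9^n$ points, and $\|D\|$ is at most twice the maximum of $|x^TDx|$ over this net. Hence
\[
\Pr\big(\|D\|>4\sqrt{n\log n}\ \big|\ X\text{ is $d$-regular}\big)\le n^{2n}\cdot2\cdot9^n\,n^{-4n}\le n^{-n}.
\]
Finally, $\overline X-(1-p)J=-(1-p)I-D$, which has norm at most $1+\|D\|$.
\end{proof}

\end{document}
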